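\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\Fil}{\mathscr F}
\newcommand{\cS}{\mathcal S}
\newcommand{\Fi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\de}{}
\renewcommand{\de}{\begin{dfn}}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

\title[Localisation at the rotation class]{Localisation of quantum cohomology\\ at the rotation class: a short proof}
\author{Claude}
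\date{Autonomous unpublished manuscript}

\begin{abstract}
Ritter and \v{Z}ivanovi\'c proved that the symplectic cohomology of a symplectic $\C^*$-manifold is the localisation of its quantum cohomology at a Gromov--Witten invariant, and that Floer theory filters quantum cohomology by ideals. We give a short proof of both theorems, in which every moduli space obeys the same maximum principle. The inverse PSS map is never constructed. Instead, an isoperimetric inequality shows that the PSS map is diagonal to lowest order in the Novikov variable. A second lowest order argument yields positive symplectic cohomology and the stability of the filtration. The convex base and its geometric boundedness are not needed: an invariant function which is plurisubharmonic at infinity is enough.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview of the results}

\subsection{Motivation}
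Quiver varieties, moduli spaces of Higgs bundles and semiprojective toric manifolds all carry contracting $\C^*$-actions, and their K\"ahler forms are seldom exact at infinity. Ritter and \v{Z}ivanovi\'c \cite{RZ1} set up Floer theory for such spaces and showed that it is governed by one class in quantum cohomology. Our aim is a short proof of this result.

Throughout, $(Y,\om)$ is a connected non-compact symplectic manifold of dimension $2n$ which is weak+ monotone.\footnote{On $\pi_2(Y)$ one has $c_1=0$, or $\om=0$, or $c_1=k\om$ with $k>0$, or the minimal Chern number is at least $n-1$. The same assumption is made in \cite[Thm.1.1]{RZ1}.} It carries a Hamiltonian action $\Fi_t$ of $S^1=\R/\Z$ and an invariant compatible almost complex structure $I$. The moment map is $H$, and the action is generated by $X=X_H=I\nabla H$, with the convention $\om(\cdot,X_H)=dH$.

The spaces in \cite{RZ1} are {\bf symplectic $\C^*$-manifolds over a convex base}. This means that $\Fi$ extends to a pseudoholomorphic $\C^*$-action, and that outside a compact set there is a proper pseudoholomorphic map
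\begin{equation}\label{eq:Psi}
\Psi:Y^{\rm out}\to B=\Sigma\times[R_0,\infty),\qquad \Psi_*X=X_{fR}.
\end{equation}
Here $(\Sigma,\alpha)$ is a closed contact manifold, $f>0$ is a Reeb-invariant function on $\Sigma$, and $B$ carries the form $d(R\alpha)$ and a geometrically bounded compatible almost complex structure of contact type. We will use only the following consequence of \eqref{eq:Psi}, see Lemma \ref{lm:base}.

\begin{dfn}\label{de:psc}
$Y$ is {\bf pseudoconvex at infinity} if there is an exhausting $S^1$-invariant function $\rho:Y\to\R$ such that, outside a compact set, the form $\Theta:=-d\rho\circ I$ satisfies
\begin{equation}\label{eq:psc}
d\Theta(v,Iv)\geq0\ \textrm{ for all }v,\qquad\qquad h:=\Theta(X)=d\rho(\nabla H)>0.
\end{equation}
\end{dfn}

This is essentially the weak convexity condition of \cite[Sec.6.1]{RZ1}, where it is observed to suffice for defining symplectic cohomology. We assume it from now on.

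\subsection{Symplectic cohomology is a localisation of quantum cohomology}
Call $\lambda>0$ an {\bf outer period} if the fixed locus of $\Fi_\lambda$ is non-compact, and {\bf generic} otherwise. For generic $\lambda$, let $H_\lambda$ be a Hamiltonian equal to $\lambda H+\textrm{constant}$ at infinity. The PSS maps and their direct limit are written
\[
c^*_\lambda:QH^*(Y)\to HF^*(H_\lambda),\qquad c^*:QH^*(Y)\to SH^*(Y,\Fi):=\varinjlim HF^*(H_\lambda).
\]
Their kernels define
\[
\Fil_p:=\bigcap_{\textrm{generic }\lambda>p}\ker c^*_\lambda\quad(p\in\R),\qquad \Fil_\infty:=QH^*(Y).
\]
The {\bf Maslov index} $\mu$ is the sum of the weights of $\Fi$ at a minimum of $H$. The {\bf rotation class} $Q_\Fi\in QH^{2\mu}(Y)$ is the Gromov--Witten invariant counting sections of the bundle over $\C P^1$ with fibre $Y$ and clutching loop $\Fi$. Let $E_0\subset QH^*(Y)$ be the generalised $0$-eigenspace of quantum product by $Q_\Fi$.

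\begin{thm}[{\cite[Thm.1.1]{RZ1}} when \eqref{eq:Psi} holds]\label{thm:main}\strut
\begin{enumerate}
\item The algebra homomorphism $c^*$ is onto, has kernel $E_0$, and induces isomorphisms of algebras
\[
SH^*(Y,\Fi)\cong QH^*(Y)/E_0\cong QH^*(Y)_{Q_\Fi}.
\]
\item For all small $\delta>0$ and all integers $N\geq0$ there is an isomorphism $HF^*(H_{N+\delta})\cong QH^{*+2N\mu}(Y)$ which turns $c^*_{N+\delta}$ into quantum product by $Q_\Fi^N$.
\item As modules over the Novikov field, $SH^{*-1}_+(Y,\Fi)\cong E_0$ and $QH^*(Y)\cong SH_+^{*-1}(Y,\Fi)\oplus SH^*(Y,\Fi)$.
\item The following are equivalent: $SH^*(Y,\Fi)=0$; $\Fil_p=QH^*(Y)$ for some finite $p$; $Q_\Fi$ is nilpotent. They hold whenever $c_1(Y)=0$.
\end{enumerate}
\end{thm}

\subsection{The filtration by ideals}
The same proof gives the filtration theorem of \cite[Sec.1.4]{RZ1}. It includes the stability property, whose proof there depends on the sequel \cite{RZ2}. Properness of $H$, which is a standing assumption in that part of \cite{RZ1}, is needed only for stability.

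\begin{thm}\label{thm:fil}
Each $c^*_\lambda$ is a graded map of $QH^*(Y)$-modules. The $\Fil_p$ form an increasing filtration by graded ideals, so $1\in\Fil_p$ forces $\Fil_p=QH^*(Y)$. For $p\geq0$ and integers $N\geq 0$,
\begin{equation}\label{eq:filN}
\Fil_0=0,\qquad \Fil_{p+N}=\{a: a\star Q_\Fi^N\in\Fil_p\}.
\end{equation}
If $H$ is proper and $(p,p']$ contains no outer period, then $\Fil_p=\Fil_{p'}$.
\end{thm}

\begin{ex}
For the weight one action on $\C$ we have $Q_\Fi\in H^2(\C)=0$, and the outer periods are the positive integers. So the filtration jumps from $0$ to $QH^*(\C)$ at $p=1$. The weight $k$ action has moment map $kH$, so the jump moves to $1/k$. Thus the filtration depends on the action.
\end{ex}

\subsection{Comparison with the literature}
The overall strategy is due to Ritter \cite{R14}, and builds on Seidel \cite{Sei97}. Rotating loops by $\Fi$ gives an isomorphism $\cS$ that lowers the slope $\lambda$ by one, so the directed system is periodic and its limit is found by linear algebra. The localisation statement appears in \cite{R16}. We keep this strategy, and remove three technical layers from its implementation in \cite{RZ1}.

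\begin{enumerate}
\item In \cite{R14}, as also in \cite{LJ}, the rotation class is compared with Floer theory through the inverse PSS map. That map lowers the slope, so it does not obey the maximum principle. To transfer the construction, \cite[Sec.7.5]{RZ1} appeals to monotonicity estimates in $B$ from \cite{RZ2}, which need geometric boundedness. We phrase the comparison as $\cS c^*_{\lambda+1}(1)=c^*_\lambda(Q_\Fi)$, which involves only moduli spaces that obey the maximum principle. We then show that $c^*_\delta$ is invertible by computing its lowest order term (Proposition \ref{prop:pss}).
\item The quotient complex for $SH^*_+$ and the stability property come in \cite[Sec.9]{RZ1} from a filtration functional on the loop space, which is reconciled with transversality in \cite{RZ2}. For these two purposes the elementary Lemma \ref{lm:cont} suffices.
\item The extended maximum principle of \cite[App.C]{R16} is replaced by one computation on $Y$ (Lemma \ref{lm:max}). It also keeps all curves away from the non-regular spheres that may exist at infinity.
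\end{enumerate}
No Morse--Bott model or estimate of Robbin--Salamon indices is needed. Like the earlier proofs, ours quotes the usual transversality, compactness and gluing theorems. They are stated in Section \ref{sec:ops}.

\begin{rmk}[Sources of the ingredients]
Proposition \ref{prop:pss} is modelled on the Hofer--Salamon analysis of small Hamiltonians \cite{HS}, which Seidel applied to PSS maps in \cite[Lem.4.8]{Sei16}. Rezchikov \cite[Sec.6.4]{Rez} inverts a PSS map on closed manifolds through its lowest order term. Inequality \eqref{eq:key} is an explicit form of these ideas, which needs no limiting argument and allows a time-dependent almost complex structure on the Floer end. Lowest order arguments for monotone continuation maps are well known, compare \cite{Var} and \cite[Sec.7.5]{RZ1}. For Liouville manifolds, Corollary \ref{cor:stab} is a case of a theorem of Uljarevi\'c--Zhang \cite{UZ}. The Laplacian computation in Lemma \ref{lm:max} is the customary one \cite{R13,R16}.
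\end{rmk}

\section{Floer theory under pseudoconvexity at infinity}

\subsection{The exhausting function}

\begin{lm}\label{lm:base}
A symplectic $\C^*$-manifold over a convex base is pseudoconvex at infinity.
\end{lm}
\begin{proof}
Let $\om_B=d(R\alpha)$, let $I_B$ be the almost complex structure on $B$, and let $Z=R\partial_R$. The Reeb field is $X_R$, so $dR(X_{fR})=-d(fR)(X_R)=0$. Hence $R\circ\Psi$ is invariant. Let $\rho$ be a function of $R\circ\Psi$ which is constant near the compact part of $Y$ and equals $R\circ \Psi$ at infinity. It is exhausting because $\Psi$ is proper.

The contact type condition says $-dR\circ I_B=R\alpha$, so $\Theta=\Psi^*(R\alpha)$ at infinity. Therefore
\[
d\Theta(v,Iv)=\om_B(\Psi_*v,I_B\Psi_*v)\geq0,\qquad \Theta(X)=\om_B(Z,X_{fR})=d(fR)(Z)=fR>0.\qedhere
\]
\end{proof}

Choose $r$ so large that \eqref{eq:psc} holds on a neighbourhood of $\{\rho\geq r\}$, and put
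\[
U:=\{\rho<r\}.
\]
The normalised gradient flow of $\rho$ identifies $Y\setminus U$ equivariantly with $\partial U\times[0,\infty)$. So $H^*(Y)$ is finite dimensional. As $X\neq0$ on the compact manifold $\partial U$, the stabilisers outside $U$ are finite, and only finitely many occur. The outer periods are the $\lambda>0$ for which $\Fi_\lambda$ fixes a point outside $U$. They form a discrete set, and $\lambda>0$ is generic if and only if $\lambda+1$ is.

The flow of $-\nabla H$ carries every point into $U$, so $H$ has a global minimum $y_0\in U$. We normalise $H(y_0)=0$. The weights $w_i$ at $y_0$ are non-negative. They are not all zero, since $Y$ is connected and the action is non-trivial. Thus
\begin{equation}\label{eq:mu}
\textstyle\mu=\sum w_i>0.
\end{equation}

\subsection{Admissible data}
Fix a Morse function $G$ equal to $H$ outside $U$, and a Morse--Smale metric equal to $\om(\cdot,I\cdot)$ outside $U$. The flow of $-\nabla G$ maps $U$ into itself, and the Morse cochain complex computes $H^*(Y)$. Stable and unstable manifolds $W^s(x),W^u(x)$ refer to this flow. In particular $W^u(x)\subset U$.

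A {\bf domain} $P$ is a Riemann sphere with one output and some inputs, each of which is a marked point or a cylindrical end. Ends have coordinates $(s,t)\in\R\times S^1$, with $s\to-\infty$ at the output and $s\to+\infty$ at inputs. Floer data consist of a $P$-dependent compatible almost complex structure $J$ and a $1$-form $K$ on $P$ with values in $C^\infty(Y)$. On each end $K=F_t\,dt$ for a non-degenerate Hamiltonian $F$, and $J$ is independent of $s$.

\begin{dfn}\label{de:adm}
The data are {\bf admissible} if, outside $U$,
\[
J=I\quad\textrm{ and }\quad X_K=X\otimes\beta,\qquad\textrm{for some }\beta\in\Omega^1(P)\textrm{ with }d\beta\leq0,
\]
and if $\beta=\lambda\,dt$ on each end for a generic $\lambda$, the {\bf slope} of that end.
\end{dfn}

Such data exist whenever the output slope is at least the sum of the input slopes, counting marked points as slope zero. The conditions on $K$ are convex, and there is no condition over $U$.

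A {\bf solution} is a map $u:P\to Y$ with $(du-X_K)^{0,1}=0$ which converges to $1$-orbits at the ends.\footnote{We use contractible orbits. If $\lambda$ is not the period of any non-constant circle orbit, then $\lambda H$ has only constant $1$-orbits, so the other components of the loop space contribute nothing.} These orbits lie in $U$, because the slopes are generic. At a marked point labelled by a critical point $x$, we require $u$ to meet $W^s(x)$ for an input and $W^u(x)$ for the output. Rigid solutions are counted with weight $\pm T^{E(u)}$, where
\[
\textstyle E(u):=\int_P u^*\om-d(K(u))
\]
is the topological energy. Coefficients are in the Novikov field $\K=\{\sum n_jT^{a_j}:a_j\to\infty\}$ over any base field.

\begin{rmk}[Gradings]
Over $\K$ all groups are $\Z/2$-graded. As usual, this lifts to a $\Z$-grading once the coefficient attached to a sphere class $A$ has degree $2c_1(A)$, and the degrees in Theorem \ref{thm:main} are meant in this sense. If $c_1(Y)=0$, then $T$ has degree zero. In the monotone case one grades $T$. In general one adjoins an invertible variable that records $c_1$. Non-zero homogeneous coefficients remain invertible, so the proofs below are unaffected.
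\end{rmk}

\subsection{The maximum principle}

\begin{lm}\label{lm:max}
Let $u$ solve $(du-X_K)^{0,1}=0$ on a connected surface, for admissible data. If $g:=\rho\circ u$ attains a global maximum $M\geq r$, then $g$ is constant.
\end{lm}
\begin{proof}
Work near a point where $g=M$, in a holomorphic coordinate $s+it$. Put $\xi=\partial_su-\beta_sX$, and write the equation as
\[
\partial_tu-\beta_tX=I\xi+e .
\]
The error $e$ is affine in $du$, with smooth coefficients that vanish on $\{\rho\geq r\}$. Since $r$ is a regular value of $\rho$, locally $|e|+|\nabla e|=O(\max(r-g,0))=O(M-g)$.

Using $d\rho(X)=0$ and $\Theta=-d\rho\circ I$, we get
\[
\partial_sg=\Theta(\partial_tu)-\beta_th-\Theta(e),\qquad
\partial_tg=-\Theta(\partial_su)+\beta_sh+d\rho(e).
\]
The form $\Theta$ is invariant, so Cartan's formula gives $d\Theta(\cdot,X)=dh$. Differentiating once more,
\begin{align*}
\Delta g&=d\Theta(\partial_su,\partial_tu)-\beta_t\,dh(\partial_su)+\beta_s\,dh(\partial_tu)-h\,(\partial_s\beta_t-\partial_t\beta_s)+O(M-g)\\
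&=d\Theta(\xi,I\xi)-h\,(\partial_s\beta_t-\partial_t\beta_s)+O(M-g).
\end{align*}
The first two terms in the last line are non-negative, by \eqref{eq:psc} and $d\beta\leq0$. So $w=g-M\leq0$ satisfies $\Delta w-Cw\geq0$ for some $C\geq0$, and it vanishes at an interior point. Hopf's strong maximum principle \cite[Thm.3.5]{GT} gives $w=0$ nearby. Hence $\{g=M\}$ is open and closed.
\end{proof}

By a {\bf configuration} we mean a tree of solutions and sphere bubbles with a single output. Its components are joined at nodes, along $1$-orbits, or by possibly broken flowlines of $-\nabla G$ directed away from the output.

\begin{cor}\label{cor:conf}
Every configuration lies in the relatively compact open set $U$.
\end{cor}
\begin{proof}
Consider a component that meets $U$. On it $\rho\circ u<r$ far along all the ends. If $\rho\circ u$ reached the value $r$, it would attain a maximum and so be constant, which is absurd. Hence the component lies in $U$. The output component meets $U$, since it converges to a $1$-orbit or meets some $W^u(x)$. Nodes, $1$-orbits and downward flowlines do not lead out of $U$, so the claim follows by induction along the tree.
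\end{proof}

\subsection{Floer cohomology and its operations}\label{sec:ops}
We quote the following analytic results, see \cite{HS,FHS,FH,PSS}, \cite[Ch.3,\,6,\,8,\,10,\,12]{MS} and \cite{Sei97}. They concern the moduli spaces above, the spaces of sections of Hamiltonian fibrations over $\C P^1$, and one-parameter families of these. In a family, the domain may break along a cylinder or form a node, and a node may be replaced by a flowline of length $\ell\in[0,\infty]$. For a closed weak+ monotone manifold and generic data:
\begin{enumerate}
\item[(A1)] The moduli spaces are regular and coherently oriented. Those of dimension zero have finitely many points below any given value of $E$.
\item[(A2)] Those of dimension one are compactified, below any given value of $E$, by the rigid configurations at the ends of the parameter interval and by the rigid configurations in which one Floer or Morse trajectory has broken off. Each such configuration is exactly one boundary point. No sphere bubbles occur.
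\item[(A3)] One may keep $K$ fixed and perturb only $J$, over an open set $V\subset P$, provided $J$ is generic as an almost complex structure elsewhere and the solutions with $du-X_K=0$ on $V$ are regular.
\end{enumerate}
Closedness of the manifold serves two purposes in the proofs of these results. It keeps all curves in a compact set, and it allows the data to be perturbed at every point of every curve, bubbles included. Corollary \ref{cor:conf} provides both, so (A1)--(A3) hold for admissible data on $Y$.\footnote{Enlarging $U$ does not change the resulting groups and maps. To compare ends whose data are standard outside smaller sets, let $J$ converge exponentially to its limits, as in \cite{AS}. Then $J$ can be generic on all of $U$ over each point of $P$. Any bubble that escapes down an end is confined to the smaller set belonging to that end.}

Cylinders define the Floer complexes $CF^*(F)$ and the continuation maps $\psi_{\lambda',\lambda}$ for $\lambda\leq\lambda'$. The sphere with three marked points defines the quantum product $\star$. The {\bf cap}, which is the cylinder with $s=+\infty$ filled in by a marked point, defines $c^*_\lambda$. The cylinder with an input marked point at $(0,0)$ defines an operation $a\cdot x$ for $a\in QH^*(Y)$ and $x\in HF^*(H_\lambda)$. The pair of pants defines products $HF^*(H_\lambda)\otimes HF^*(H_{\lambda'})\to HF^*(H_{\lambda''})$ for $\lambda''\geq\lambda+\lambda'$.

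\begin{prop}\label{prop:ops}
On cohomology these maps do not depend on the admissible data. Continuation maps compose, commute with products, and are invertible between equal slopes. Moreover,
\[
\psi_{\lambda',\lambda}\,c^*_\lambda=c^*_{\lambda'},\qquad a\cdot c^*_\lambda(b)=c^*_\lambda(a\star b),\qquad c^*_\lambda(a)\,c^*_{\lambda'}(b)=c^*_{\lambda''}(a\star b).
\]
\end{prop}
\begin{proof}
These are the relations of \cite{PSS}. Each follows from (A1)--(A2) for a one-parameter family, and we need only check that the family can be taken admissible. Gluing admissible data along ends gives admissible data, and two admissible choices on one domain are joined by an admissible path. This settles all but the last two identities.

In each of those, gluing the left-hand side gives a cap with two marked points. Deform the data until $K=0$ on a disc containing both points, and let the points collide. A sphere with three special points and $\beta=0$ splits off. Inserting at the node a flowline whose length grows from $0$ to $\infty$ yields the right-hand side.
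\end{proof}

Thus $SH^*(Y,\Fi)$ is defined and $c^*$ is multiplicative. These are the objects considered in \cite{RZ1}, since the Hamiltonians and homotopies used there are admissible for large $U$.

\section{Lowest order terms of PSS and continuation maps}

We write $O(T^{>0})$ for terms involving only strictly positive powers of $T$. A square matrix of the form $\mathrm{diag}(\pm1)+O(T^{>0})$ is invertible over $\K$, because its determinant is $\pm1+O(T^{>0})$.

\subsection{The PSS map at small slope}

\begin{prop}\label{prop:pss}
For all small $\delta>0$, the map $c^*_\delta:QH^*(Y)\to HF^*(H_\delta)$ is an isomorphism.
\end{prop}
\begin{proof}
\emph{Step 1: the choice of $\delta$.} Fix a generic compatible $J_0$ equal to $I$ outside $U$, with metric $\langle\cdot,\cdot\rangle$. Let $\eta=\langle X_G,\cdot\rangle$. There is a constant $C$ such that every loop $\gamma$ in $\overline U$ satisfies
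\begin{equation}\label{eq:iso}
\Big|\int_\gamma\eta\,\Big|\leq C\,\mathrm{length}(\gamma)^2\leq C\int_0^1|\dot\gamma|^2\,dt .
\end{equation}
For loops longer than a fixed constant this holds because $\eta$ is bounded. A short loop lies in a chart, and there we subtract from $\eta$ the exact form with constant coefficients that agrees with it at $\gamma(0)$. What remains has size $O(\mathrm{length}(\gamma))$ along $\gamma$.

For a critical point $x$, let $G_x$ be the quadratic part of $G$ on $T_xY$. By the same subtraction, after increasing $C$, the inequality \eqref{eq:iso} also holds for all loops in $T_xY$, with $G_x$ in place of $G$.

Take any generic $\delta<1/(2C)$. A $1$-orbit $\gamma$ of $\delta G$ lies in $U$ and satisfies $\int|\dot\gamma|^2=\delta\int_\gamma\eta$, so it is constant by \eqref{eq:iso}. The same argument in $T_xY$ shows that these constant orbits are non-degenerate, for $\delta$ and all smaller slopes. So $CF^*(\delta G)$ has the same graded generators as the Morse complex of $G$.

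\emph{Step 2: an energy inequality.} On the cap take $K=b(s)\,G\,dt$, where $b$ is non-increasing, $b=\delta$ for $s\leq0$, and $b=0$ for $s\geq1$. Take $J=J_0$ for $s\geq0$, and let $J$ be generic and domain-dependent for $s<0$. These data are admissible, and the equation is $J\partial_su=\partial_tu-bX_G$. We claim that every solution satisfies
\begin{equation}\label{eq:key}
E(u)\geq\delta\,G(u(+\infty)),\quad\textrm{ with equality only if }u\textrm{ is constant.}
\end{equation}
If $x_-$ is the output, then $E(u)=\int u^*\om+\delta G(x_-)$. Since $\om(\partial_su,X_G)=\partial_s(G\circ u)$,
\[
E(u)-\delta\,G(u(+\infty))=\iint\om(\partial_su,\partial_tu-\delta X_G)\,dt\,ds.
\]
For $s\leq0$ the integrand is $|\partial_su|_J^2$. For $s\geq0$ it is $\langle\partial_tu-bX_G,\partial_tu-\delta X_G\rangle$. As $0\leq b\leq\delta$, applying \eqref{eq:iso} to the loop $u(s,\cdot)$ gives
\[
\int_0^1\langle\partial_tu-bX_G,\partial_tu-\delta X_G\rangle\,dt\;\geq\;(1-2\delta C)\int_0^1|\partial_tu|^2\,dt+b\,\delta\int_0^1|X_G|^2\,dt\;\geq\;0.
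\]
This proves the inequality. Equality forces $\partial_su=0$ for $s\leq0$, and $\partial_tu=bX_G=0$ for $s\geq0$. Then $\partial_su=0$ everywhere, so $u\equiv x_-$.

\emph{Step 3: regularity.} The constant solution at $x$, with input $x$, has index zero. An element $\zeta$ of the kernel of its linearisation solves the same equation in the vector space $T_xY$, with $G_x$ in place of $G$. It decays at $-\infty$ and has $\zeta(+\infty)\in T_xW^s(x)$. Now $E(\zeta)=0$ by Stokes's theorem, whereas $G_x\geq0$ on $T_xW^s(x)$. Step 2 applies in $T_xY$, and equality must hold in \eqref{eq:key}. Hence $\zeta=0$, and the constant solutions are regular.

If $\partial_su=0$ for $-1<s<0$, then $u$ is a constant orbit there, and so everywhere by unique continuation. Thus (A3) applies, and our data compute $c^*_\delta$.

\emph{Step 4: conclusion.} A solution with input $x$ has $u(+\infty)\in W^s(x)$, so $G(u(+\infty))\geq G(x)$. By \eqref{eq:key}, it has $E(u)>\delta G(x)$ unless it is the constant solution at $x$. So at chain level
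\[
c^*_\delta(x)=T^{\delta G(x)}\big(\pm x+O(T^{>0})\big),
\]
and $c^*_\delta$ is an isomorphism of complexes.
\end{proof}

\subsection{Continuation maps and stability}

\begin{lm}\label{lm:cont}
Let $F_-\geq F_+$ be non-degenerate admissible Hamiltonians of slopes $\lambda_-\geq\lambda_+$, which agree near every $1$-orbit of $F_+$. The continuation map $\psi:CF^*(F_+)\to CF^*(F_-)$ can be chosen to be injective, with the remaining $1$-orbits of $F_-$ forming a basis of its cokernel.
\end{lm}
\begin{proof}
Use the homotopy $F_++b(s)(F_--F_+)$, where $b$ decreases from $1$ to $0$. Then
\[
E(u)=\iint\big(|\partial_su|^2-b'(s)(F_--F_+)(u)\big)\,dt\,ds\;\geq\;\iint|\partial_su|^2\,dt\,ds.
\]
The solutions with $\partial_su\equiv0$ are exactly the maps $u(s,t)=x(t)$ for $1$-orbits $x$ of $F_+$. They have $E=0$, and all other solutions have $E>0$.

The Hamiltonian is independent of $s$ near $x$. So these solutions have index zero, and the linearised energy identity gives $\iint|\partial_s\zeta|^2=0$ for any $\zeta$ in the kernel. Hence they are regular, and (A3) applies. It follows that $\psi(x)=\pm x+O(T^{>0})$. The square block of $\psi$ indexed by the orbits of $F_+$ is therefore invertible, which is the claim.
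\end{proof}

Suppose that $H$ is proper, and let $F$ be admissible of slope $\lambda$. To raise the slope to a generic $\lambda'>\lambda$, pick $a>\max_{\overline U}H$ and a smooth convex function $\chi$ which vanishes precisely on $(-\infty,a]$ and has slope $\lambda'-\lambda$ near infinity. Then
\begin{equation}\label{eq:bend}
F':=F+\chi(H)\geq F
\end{equation}
is admissible of slope $\lambda'$ for a larger $U$, and it agrees with $F$ near the orbits of $F$. Outside the original $U$ its vector field is $(\lambda+\chi'(H))X$. So new $1$-orbits occur only where $\lambda+\chi'(H)$ is an outer period. They are non-constant, and fill a compact subset of $\{F'>F\}$.

\begin{cor}\label{cor:stab}
If $H$ is proper and $[\lambda,\lambda']$ contains no outer period, then $\psi_{\lambda',\lambda}$ is an isomorphism.
\end{cor}
\begin{proof}
In this case \eqref{eq:bend} creates no new orbits, so Lemma \ref{lm:cont} gives an isomorphism of complexes.
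\end{proof}

\subsection{Positive symplectic cohomology}
Let $F_0=\delta G$ be as in Proposition \ref{prop:pss}, and let $F_N$ be admissible of slope $N+\delta$. The complex $SC^*:=\varinjlim CF^*(F_N)$ has cohomology $SH^*(Y,\Fi)$. Define $SH^*_+(Y,\Fi)$ as the cohomology of the cone of $CF^*(F_0)\to SC^*$. By Proposition \ref{prop:pss} there is a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to SH_+^{*-1}(Y,\Fi)\to QH^*(Y)\xrightarrow{\ c^*\ }SH^*(Y,\Fi)\to SH^*_+(Y,\Fi)\to\cdots
\end{equation}

The cone is the definition used in \cite[Sec.9.6]{RZ1} for general $f$ in \eqref{eq:Psi}. For constant $f$ and proper $H$, the papers \cite{RZ1,RZ2} instead divide by a subcomplex of constant orbits. That subcomplex is a Floer complex of small slope, included by a continuation map, so the quotient is quasi-isomorphic to the cone. Lemma \ref{lm:cont} gives such a quotient description directly, with no condition on $f$.

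\begin{cor}\label{cor:plus}
If $H$ is proper, the $F_N$ can be chosen so that $CF^*(F_0)\to SC^*$ is injective and the non-constant $1$-orbits form a basis of the quotient complex. This quotient computes $SH^*_+(Y,\Fi)$.
\end{cor}
\begin{proof}
Obtain $F_{N+1}$ from $F_N$ by \eqref{eq:bend}, followed by a small perturbation near the new orbits which makes them non-degenerate. The perturbation is supported where the inequality in \eqref{eq:bend} is strict, so $F_{N+1}\geq F_N$. Now apply Lemma \ref{lm:cont} for each $N$.
\end{proof}

\section{The rotation class and the proofs of the theorems}

\subsection{Rotating Floer solutions}
For maps and data on the cylinder, put
\[
\hat u(s,t)=\Fi_{-t}(u(s,t)),\qquad \hat K=K\circ\Fi_t-H\,dt,\qquad \hat J=\Fi_t^*J .
\]
Then $d\hat u-X_{\hat K}=d\Fi_{-t}(du-X_K)$, so $u$ solves the equation for $(K,J)$ if and only if $\hat u$ solves it for $(\hat K,\hat J)$. Since $U$, $I$ and $H$ are invariant, the only effect outside $U$ is to replace $\beta$ by $\beta-dt$. Topological energy is preserved, because $u^*\om$ and $d(K(u))$ both change by $-d(H\circ u)\wedge dt$.

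The linearised operators are identified as well, and hence so are the orientations.\footnote{The orientation line of an orbit $x$ depends only on $x^*TY$ and its asymptotic operator. Two extensions of these over a disc differ by an operator on a sphere, which has a canonical complex orientation. Note also that $\hat x$ is contractible when $x$ is, because $\Fi$ has a fixed point.} So $x\mapsto\hat x$ is an isomorphism of Floer complexes, and it induces Seidel's isomorphism
\[
\cS:HF^*(H_{\lambda+1})\xrightarrow{\ \cong\ }HF^{*+2\mu}(H_\lambda).
\]
The degree is that of \cite[Lem.2.6]{Sei97}, when the constant capping disc at $y_0$ is sent to itself. Rotating continuation solutions, and using that $\hat u=u$ at the marked point $(0,0)$, we obtain
\begin{equation}\label{eq:nat}
\cS\,\psi_{\lambda'+1,\lambda+1}=\psi_{\lambda',\lambda}\,\cS,\qquad\qquad \cS(a\cdot x)=a\cdot\cS(x).
\end{equation}

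\subsection{The rotation class}
Take data on the cylinder with $K=0$ for $s\gg0$ and $K=H\,dt$ for $s\ll0$. Let $J$ be independent of $(s,t)$ for $s\gg0$, and let $\hat J$ be so for $s\ll0$. Outside $U$ require $J=I$ and $X_K=X\otimes b(s)\,dt$, where $b$ decreases from $1$ to $0$. Consider solutions $u$ of the Floer equation such that $u$ extends smoothly over $s=+\infty$ and $\hat u$ extends smoothly over $s=-\infty$. These are the pseudoholomorphic sections of the bundle over $\C P^1$ with clutching loop $\Fi$.

We regard $s=-\infty$ as an output marked point, with evaluation $\mathrm{ev}(u)=\hat u(-\infty)$. The function $\rho\circ u=\rho\circ\hat u$ is smooth on $\C P^1$, and the proof of Lemma \ref{lm:max} applies in both charts. So Corollary \ref{cor:conf} also holds for configurations containing a section.

The constant section $\sigma_0$ at $y_0$ has $E=H(y_0)=0$, and its vertical tangent bundle is $\bigoplus\mathcal O(-w_i)$. Hence the sections in class $\sigma_0+A$, for $A\in\pi_2(Y)$, have energy $\om(A)$, and for generic data they form a space $\mathcal M_A$ of dimension $2n-2\mu+2c_1(A)$. Counting those with $\mathrm{ev}(u)\in W^u(x)$ defines the Gromov--Witten invariant
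\begin{equation}\label{eq:Q}
\textstyle Q_\Fi:=\sum_AT^{\om(A)}\,\mathrm{PD}\big(\mathrm{ev}_*[\mathcal M_A]\big)\in QH^{2\mu}(Y).
\end{equation}
This is the class of \cite{R14}, with the normalisation of \cite[Sec.7.5]{RZ1}.

\begin{prop}\label{prop:rot}
For every generic $\lambda>0$ and every $a\in QH^*(Y)$, we have $\cS\,c^*_{\lambda+1}(a)=c^*_\lambda(a\star Q_\Fi)$.
\end{prop}
\begin{proof}
First let $a=1$. Choose cap data $(K',J')$ of slope $\lambda$, and data $(K'',J'')$ defining $Q_\Fi$. We may assume that, for some fixed generic $J_*$,
\[
(K',J')=(0,J_*)\ \textrm{ for }s\geq0,\qquad(\hat K'',\hat J'')=(0,J_*)\ \textrm{ for }s\leq0 .
\]
For $L>0$, define $(K_L,J_L)$ by
\[
(\hat K_L,\hat J_L)(s,t)=(K',J')(s+L,t)\ \textrm{ for }s\leq0,\qquad (K_L,J_L)(s,t)=(K'',J'')(s-L,t)\ \textrm{ for }s\geq0 .
\]
Outside $U$, the coefficient of $X\otimes dt$ is $\lambda+1$ for $s\ll0$, is $1$ on the neck $|s|\leq L$, and is $0$ for $s\gg0$. So these are admissible cap data of slope $\lambda+1$. The unit imposes no constraint at the marked point. Counting rigid solutions $u$ and recording the output of $\hat u$ therefore gives $\cS c^*_{\lambda+1}(1)$.

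On the neck, $\hat u$ is $J_*$-holomorphic. So $L\to\infty$ is the usual degeneration to a node. The limits are pairs consisting of a cap $v$ for $(K',J')$ and a section $u$ for $(K'',J'')$, with $v(+\infty)=\mathrm{ev}(u)$. Continue the family by inserting a flowline of $-\nabla G$ from $v(+\infty)$ to $\mathrm{ev}(u)$, of length $\ell\in[0,\infty]$. At $\ell=\infty$ the flowline breaks at a critical point $x$, so that $v(+\infty)\in W^s(x)$ and $\mathrm{ev}(u)\in W^u(x)$. The count of these configurations is $c^*_\lambda(Q_\Fi)$.

Corollary \ref{cor:conf} applies to the whole family, and energies add under gluing. By (A1)--(A2), the two counts differ by a coboundary. Thus $\cS c^*_{\lambda+1}(1)=c^*_\lambda(Q_\Fi)$.

For general $a$, Proposition \ref{prop:ops} and \eqref{eq:nat} give
\[
\cS c^*_{\lambda+1}(a)=\cS\big(a\cdot c^*_{\lambda+1}(1)\big)=a\cdot c^*_\lambda(Q_\Fi)=c^*_\lambda(a\star Q_\Fi).\qedhere
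\]
\end{proof}

\subsection{Proofs of the theorems}
Write $Q=Q_\Fi$. It has even degree, so it is central. Iterating Proposition \ref{prop:rot},
\begin{equation}\label{eq:iter}
\cS^Nc^*_{\lambda+N}(a)=c^*_\lambda(a\star Q^N).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fil}]
The module property is in Proposition \ref{prop:ops}, and it shows that each $\ker c^*_\lambda$ is a graded ideal. These ideals increase with $\lambda$, since $c^*_{\lambda'}=\psi_{\lambda',\lambda}c^*_\lambda$. Proposition \ref{prop:pss} gives $\Fil_0=0$. The rest of \eqref{eq:filN} follows from \eqref{eq:iter}, as $\cS$ is invertible.

If $(p,p']$ contains no outer period, then neither does $(p,p'+\varepsilon]$ for small $\varepsilon>0$. By Corollary \ref{cor:stab}, the kernel of $c^*_\lambda$ is the same for all positive $\lambda$ in that interval, so $\Fil_p=\Fil_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
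Let $\delta$ be as in Proposition \ref{prop:pss}, and identify $HF^*(H_{N+\delta})$ with $QH^{*+2N\mu}(Y)$ by the isomorphism $(c^*_\delta)^{-1}\cS^N$. Then (2) is \eqref{eq:iter} for $\lambda=\delta$.

By \eqref{eq:nat} and Proposition \ref{prop:rot},
\[
\cS^{N+1}\,\psi_{N+1+\delta,N+\delta}\,\cS^{-N}c^*_\delta(a)=\cS\,\psi_{1+\delta,\delta}\,c^*_\delta(a)=\cS c^*_{1+\delta}(a)=c^*_\delta(a\star Q).
\]
So the cofinal system $HF^*(H_{N+\delta})$ becomes
\[
QH^*(Y)\xrightarrow{\ Q\star\ }QH^{*+2\mu}(Y)\xrightarrow{\ Q\star\ }QH^{*+4\mu}(Y)\xrightarrow{\ Q\star\ }\cdots,
\]
and $c^*$ is the map from the first term to the limit. Since $QH^*(Y)$ is finite dimensional, Fitting's lemma splits it into ideals $E_0\oplus E_1$, with $Q$ acting nilpotently on $E_0$ and invertibly on $E_1$. Hence $c^*$ kills $E_0$ and maps $E_1$ isomorphically onto the limit. As $c^*$ is multiplicative, $SH^*(Y,\Fi)\cong QH^*(Y)/E_0$ as algebras. Inverting $Q$ kills $E_0$, and $Q$ is already invertible in the quotient, so this quotient is $QH^*(Y)_Q$. This proves (1).

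Since $c^*$ is onto, \eqref{eq:les} reduces to a short exact sequence
\[
0\to SH^{*-1}_+(Y,\Fi)\to QH^*(Y)\to SH^*(Y,\Fi)\to0.
\]
Its first term is therefore $\ker c^*=E_0$, and it splits over $\K$. This proves (3).

By (1), $SH^*(Y,\Fi)=0$ exactly when $Q$ is nilpotent. By \eqref{eq:filN}, $\Fil_N$ is the kernel of product by $Q^N$, so nilpotency is also equivalent to having $\Fil_p=QH^*(Y)$ for some finite $p$. Finally, if $c_1(Y)=0$, then $Q^N$ lies in $H^{2N\mu}(Y;\K)$ by \eqref{eq:Q}. By \eqref{eq:mu} this group vanishes for $N>n$. This proves (4).
\end{proof}

\end{document}
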